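\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\Rd{\mathbb{R}^d}
\def\E{\mathbb{E}}
\def\D{\mathcal{D}}
\def\U{\mathcal{U}}
\def\M{\mathcal{M}}
\def\d{\textup{d}}
\def\e{\epsilon}
\def\div{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\loc{\textup{loc}}

\begin{document}

\title{\bf A Short Proof of Well-posedness and Stability for Degenerate Fokker--Planck Equations with Rough Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
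Li and Mu recently proved existence and logarithmic stability estimates for degenerate Fokker--Planck equations whose drift either is partially of fractional Sobolev class or has a gradient given by singular integrals of $L^1$ functions. We give short proofs of both of their main theorems. One elementary inequality for the increments of a mollified function is used at a single scale for the first class of drifts, and is integrated over all scales for the second. It replaces the anisotropic maximal function, the Bouchut--Crippa maximal estimate for singular integrals, and the interpolation between weak Lebesgue spaces. Existence follows from the maximum principle and one weak-$*$ limit. The proofs also show that fractional regularity serves only to fix a rate, and that H\"ormander's condition is enough smoothness for the kernels.
\end{abstract}

\section{Introduction}
Fix $T>0$ and $d\geq 2$. To Borel coefficients $b:[0,T]\times\Rd\to\Rd$ and $\sigma:[0,T]\times\Rd\to\R^{d\times d}$ one attaches the stochastic differential equation (SDE)
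\begin{equation}\label{SDE}
\d X_t=b(t,X_t)\,\d t+\sigma(t,X_t)\,\d W_t,
\end{equation}
driven by a Brownian motion $W$ in $\Rd$. With $a:=\sigma\sigma^*$, the density of $X_t$ is governed by the Fokker--Planck equation (FPE)
\begin{equation}\label{FPE}
\partial_t\rho+\div(b\rho)=\frac12\sum_{i,j=1}^d\partial_{ij}(a_{ij}\rho),\qquad \rho(0,\cdot)=\rho_0 .
\end{equation}
No ellipticity is assumed, so the continuity equation ($\sigma=0$) is included.

For $\sigma=0$, well-posedness with Sobolev and $BV$ drifts is due to DiPerna and Lions \cite{DL} and to Ambrosio \cite{Amb}. Crippa and De Lellis \cite{CDL} made the Sobolev theory quantitative by differentiating $\log(1+|X_t-\hat X_t|/\delta)$ along two flows, and Seis \cite{Seis} turned this into an estimate for a Kantorovich--Rubinstein distance. Through the superposition principle, the method reaches \eqref{FPE}; see R\"ockner and Zhang \cite{RZ} and Li and Luo \cite{LL}. In each case the task is to bound a quantity such as
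\begin{equation}\label{quotient}
\E\int_0^T\frac{|b(t,X_t)-b(t,\hat X_t)|}{\delta+|X_t-\hat X_t|}\,\d t,
\end{equation}
with no information on the pair $(X_t,\hat X_t)$ beyond bounds on the densities of its marginals.

Two extensions concern us. Crippa and Ligabue \cite{CL}, using the anisotropic functional of \cite{BBC}, treated flows of drifts $(b_1(x_1),b_2(x_1,x_2))$ in which $b_2$ has only $s>1/2$ derivatives in $x_1$. This structure comes from Le Bris and Lions \cite{LBL04}. Bouchut and Crippa \cite{BC} treated drifts whose gradient is a singular integral of an $L^1$ function, and diffusion was added in \cite{Luo14,NSS}. Li and Mu \cite{LM} have now established stability and well-posedness for \eqref{FPE} in both settings, with a degenerate Sobolev diffusion coefficient and all $s\in(0,1)$. Like \cite{BC,CL}, they dominate the difference quotient by a maximal function that is only controlled in weak $L^1$, and return to $L^1$ by a logarithmic interpolation inequality. In the second setting the weak $L^1$ bound is itself a substantial theorem \cite[Theorem~3.3]{BC}, on the composition of a smooth maximal operator with a singular integral.

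The purpose of this paper is to prove the two main theorems of \cite{LM} without this machinery. A supremum over scales does not preserve $L^1$, but an average at a fixed scale does, and Lemma~\ref{one-scale} controls the increments of a mollified function by such averages.

For partially regular drifts, one application of that lemma is enough. It gives the explicit admissible range $\delta_1\leq\delta_2^{1+1/s}$ for the two parameters of the anisotropic distance.

For drifts of singular integral type, we write $b$ as an integral over $\ell\in(0,1)$ of pieces mollified at scale $\ell$. As $\ell\to0$, the piece at scale $\ell$ contributes $o(1)/(\delta+\ell)$ to \eqref{quotient}, and integrating gives the required $o(\log(1/\delta))$. All we need from a kernel $K$ is that $K*\theta\in L^1$ when $\theta$ is a test function of mean zero.

Several ingredients are borrowed. The reduction to \eqref{quotient} is that of \cite{LL,LM}. Mollification in $x_1$ is the first step in \cite{CL,LM}, and maximal functions were applied to SDEs with partially Sobolev coefficients in \cite{Luo12}. Splitting an $L^1$ function into a small part and a better part is an idea of \cite{Jab,BC}. Our decomposition of $b$ is a form of Calder\'on's reproducing formula. Summation over scales at a logarithmic cost appears in the Eulerian commutator estimate of Ben Belgacem and Jabin \cite[Proposition~7]{BJ}; see \cite{MS,HS,DF} for related Littlewood--Paley arguments. What is added here is the treatment of \eqref{quotient} by Lemma~\ref{one-scale}. Apart from textbook analysis and stochastic calculus, we quote three results: the superposition principle, the $L^q$ bound ($q>1$) for the Hardy--Littlewood maximal function, and the classical theory of uniformly parabolic equations with smooth coefficients. The proofs in \cite{LM} use all three as well.

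\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{pre} contains the reduction to difference quotients and the one-scale lemma. Section~\ref{par} proves existence and stability for partially regular drifts (Theorem~\ref{thm-partial}). Section~\ref{singular} proves stability for drifts of singular integral type (Theorem~\ref{thm-singular}) and deduces well-posedness.

\medskip\noindent\textbf{Notation.}
$B_R(x)$ is the open ball, $B_R:=B_R(0)$ and $B_\infty:=\Rd$. We put $Q_R:=[0,T]\times B_R$, $Q:=Q_\infty$ and $\|\cdot\|_1:=\|\cdot\|_{L^1(Q)}$, and abbreviate $L^q([0,T];L^p)$ to $L^q_tL^p_x$. Matrices carry the Hilbert--Schmidt norm $|\cdot|$. The space $W^{s,1}(\R^n)$ has the norm
\[
\|f\|_{L^1}+\iint\frac{|f(x)-f(y)|}{|x-y|^{n+s}}\,\d x\,\d y .
\]
In each dimension $n$ we fix an even $\phi\in C_c^\infty(B_1)$ with $\phi\geq0$ and $\int\phi=1$, and set
\[
\phi_\ell(x):=\ell^{-n}\phi(x/\ell),\qquad A_\ell g(x):=\ell^{-n}\int_{B_\ell(x)}g(\xi)\,\d\xi .
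\]
Thus $\|A_\ell g\|_{L^1}\leq |B_1|\,\|g\|_{L^1}$. Convolutions act in space unless we say otherwise, and $0\cdot\infty=0$. Constants hidden in $\lesssim$ never depend on $\delta,\delta_1,\delta_2,\ell,\eta$ or $\e$.

\section{Preliminaries}\label{pre}

\begin{definition}[Bounded weak solution]
A bounded weak solution of \eqref{FPE} is a function $\rho\in L^\infty(Q)$ such that $\rho(t,\cdot)$ is a probability density for a.e.\ $t$, $(|a|+|b|)\rho\in L^1(Q)$, and
\begin{equation}\label{weak}
\int_{\Rd}\varphi(0,\cdot)\rho_0\,\d x+\int_Q\Big(\partial_t\varphi+b\cdot\nabla\varphi+\frac12\tr(a\nabla^2\varphi)\Big)\rho\,\d x\,\d t=0
\end{equation}
for all $\varphi\in C_c^{1,2}([0,T)\times\Rd)$.
\end{definition}

These are the weak solutions of class $L^\infty_t(L^1_x\cap L^\infty_x)$ in \cite{LM}. We always take the representative that is weakly continuous in $t$ \cite[Remark~2.3]{Tre}. From now on, $\rho$ and $\hat\rho$ are bounded weak solutions with data $(b,\sigma,\rho_0)$ and $(\hat b,\hat\sigma,\hat\rho_0)$, and $\Lambda$ is the larger of their $L^\infty$ norms.

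\begin{theorem}[{Superposition principle, \cite[Theorem~2.5]{Tre}}]\label{sp}
There is a weak solution $(X,W)$ of \eqref{SDE} such that $X_t$ has density $\rho(t,\cdot)$ for each $t\in[0,T]$.
\end{theorem}

The solutions $X,\hat X$ obtained from $\rho,\hat\rho$ can be driven by the same Brownian motion, with any prescribed coupling $\pi$ of $\rho_0,\hat\rho_0$ as the law of $(X_0,\hat X_0)$. This is the Yamada--Watanabe construction (\cite[Chapter~IV]{IW}, \cite{LL}), which we recall. Let $k(x,\omega;\cdot)$ be the conditional law of $X$ given $(X_0,W)=(x,\omega)$, define $\hat k$ likewise, let $\mathbb W$ be Wiener measure, and take the probability measure
\[
\pi(\d x,\d y)\,\mathbb W(\d\omega)\,k(x,\omega;\d\gamma)\,\hat k(y,\omega;\d\hat\gamma).
\]
The pairs $(\gamma,\omega)$ and $(\hat\gamma,\omega)$ have the laws of the two weak solutions. On events determined by time $t$, the kernels $k,\hat k$ a.s.\ depend on $\omega$ only through $\omega|_{[0,t]}$. Hence $\omega$ is a Brownian motion for the joint filtration, as required.

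Let now $(X,W)$, $(\hat X,W)$ be any two solutions with a common Brownian motion and with densities $\rho,\hat\rho$. For $R\in(0,\infty]$ set
\[
\tau_R:=T\wedge\inf\{t:\ |X_t|\vee|\hat X_t|\geq R\}.
\]
For every Borel $g\geq0$, the bound on the densities gives
\begin{equation}\label{occupation}
\E\int_0^{\tau_R}\big(g(t,X_t)+g(t,\hat X_t)\big)\,\d t\leq2\Lambda\|g\|_{L^1(Q_R)} .
\end{equation}
In particular, null subsets of $Q$ can be ignored along either process. Given an invertible matrix $B$, put $Z_t:=B^{-1}(X_t-\hat X_t)$ and define the seminorms
\[
N_q(f):=\bigg(\E\int_0^{\tau_R}\frac{|f(t,X_t)-f(t,\hat X_t)|^q}{(1+|Z_t|)^q}\,\d t\bigg)^{1/q},\qquad q=1,2 .
\]

\begin{lemma}[Reduction to difference quotients]\label{ito}
One has
\begin{align*}
\sup_{t\leq T}\E\log(1+|Z_{t\wedge\tau_R}|)
&\leq \E\log(1+|Z_0|)+1+2N_1(B^{-1}b)+2N_2(B^{-1}\sigma)^2\\
&\quad+\E\int_0^{\tau_R}\big(|B^{-1}(b-\hat b)|+|B^{-1}(\sigma-\hat\sigma)|^2\big)(t,\hat X_t)\,\d t .
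\end{align*}
\end{lemma}

\begin{proof}
The function $F(z):=\frac12\log(1+|z|^2)$ satisfies $F(z)\leq\log(1+|z|)\leq F(z)+1$ and
\[
|\nabla F(z)|\leq1\wedge\frac2{1+|z|},\qquad
\nabla^2F(z)\leq\frac{I}{1+|z|^2}\leq\Big(1\wedge\frac{2}{(1+|z|)^2}\Big)I .
\]
Apply It\^o's formula to $F(Z_{t\wedge\tau_R})$. The stochastic integral has mean zero, because $\nabla F$ is bounded and $|\sigma|^2\rho,\,|\hat\sigma|^2\hat\rho\in L^1(Q)$. In the other two terms write
\[
b(t,X_t)-\hat b(t,\hat X_t)=\big[b(t,X_t)-b(t,\hat X_t)\big]+(b-\hat b)(t,\hat X_t),
\]
do the same for $\sigma$, and use $\frac12|S+S'|^2\leq|S|^2+|S'|^2$.
\end{proof}

The Sobolev coefficients are handled by the following classical inequality (see \cite{Haj,CDL}).

\begin{lemma}\label{lusin}
To each Borel $f\in W^{1,1}_{\loc}(\R^n;\R^m)$ one can assign $\U f:\R^n\to[0,\infty]$ so that
\[
|f(x)-f(y)|\leq|x-y|\big(\U f(x)+\U f(y)\big)\quad\text{for all }x,y\in\R^n,
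\]
and $\|\U f\|_{L^q}\lesssim\|\nabla f\|_{L^q}$ for $1<q\leq\infty$.
\end{lemma}

\begin{proof}
Let $\M g:=\sup_{\ell>0}A_\ell g$. By Poincar\'e's inequality, the means of $f$ over $B_\ell(x)$ and over any ball of radius $\ell/2$ inside it differ by at most $C\ell\,\M|\nabla f|(x)$. Call $x$ good if the means of $f$ over $B_{2^{-j}}(x)$ tend to $f(x)$; almost every point is good. Put $\U f:=C'\M|\nabla f|$ at good points and $\U f:=\infty$ elsewhere. If $x,y$ are good and $2^{-j-1}<|x-y|\leq2^{-j}$, telescope from $B_{2^{1-j}}(x)$ down to $x$, and from its sub-ball $B_{2^{-j}}(y)$ down to $y$. This gives the inequality for a suitable $C'$. The norm bound is the Hardy--Littlewood theorem $\|\M g\|_{L^q}\lesssim\|g\|_{L^q}$.
\end{proof}

If $f$ is jointly Borel in $x$ and further parameters, so is $\U f$. We set $\U f=\infty$ on a null set of parameters outside which $f$ is Sobolev in $x$.

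The rough parts of both classes of drifts are handled by the next lemma.

\begin{lemma}[One-scale lemma]\label{one-scale}
Let $f,g\in L^1_{\loc}(\R^n;\R^m)$, and let $u,v:\R^n\to[0,\infty]$ be measurable with $|f-g|\leq u+v$. For all $\ell>0$ and $x,y\in\R^n$,
\[
|\phi_\ell*f(x)-\phi_\ell*g(y)|\lesssim\Big(1\wedge\frac{|x-y|}{\ell}\Big)\big(A_\ell|f|(x)+A_\ell|g|(y)\big)+A_\ell u(x)+A_\ell v(y).
\]
\end{lemma}

\begin{proof}
With $\alpha:=\phi_\ell(x-\cdot)$ and $\beta:=\phi_\ell(y-\cdot)$, we have
\[
\alpha f-\beta g=(\alpha-\beta)^+f-(\beta-\alpha)^+g+(\alpha\wedge\beta)(f-g).
\]
The function $(\alpha-\beta)^+$ vanishes off $B_\ell(x)$, and it is at most $C\ell^{-n}(1\wedge|x-y|/\ell)$ since $\phi$ is bounded and Lipschitz. The same holds for $(\beta-\alpha)^+$ with $B_\ell(y)$. The last term has modulus at most $\alpha u+\beta v$. Now integrate.
\end{proof}

\section{Partially regular drifts}\label{par}
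\subsection{Main results}
Write $x=(x_1,x_2)\in\R^{d_1}\times\R^{d_2}=\Rd$, and suppose that
\[
b=\big(b_1(t,x_1),\,b_2(t,x_1,x_2)\big),\qquad
\sigma=\begin{pmatrix}\sigma_1(t,x_1)&0\\0&\sigma_2(t,x_1,x_2)\end{pmatrix}.
\]
Let $b^\sigma:=b-\frac12\div a$. The hypotheses below are those of \cite{LM}, except that their condition $b\in L^p_{\loc}(Q)$ is dropped.

\begin{assumption}\label{assump1}
Let $p,r\in(1,\infty]$ and $s\in(0,1)$.
\begin{itemize}
\item[]$(\mathcal H^\sigma)$ $\sigma\in L^2_tL^\infty_x$, $\nabla\sigma_1\in L^2([0,T];L^{2r}(\R^{d_1}))$ and $\nabla\sigma_2\in L^2([0,T];L^{2r}(\Rd))$.
\item[]$(\mathcal H^b)$ $b_1\in L^1([0,T];W^{1,p}(\R^{d_1})\cap L^\infty(\R^{d_1}))$ and
\[
b_2\in L^1\big([0,T]\times\R^{d_2};W^{s,1}(\R^{d_1})\big)\cap L^1\big([0,T]\times\R^{d_1};W^{1,p}(\R^{d_2})\big).
\]
\item[]$(\mathcal H^{b^\sigma})$ $(\div b^\sigma)^-\in L^1_tL^\infty_x$. That is, for some nonnegative $\lambda\in L^1(0,T)$ and a.e.\ $t$, one has $\div b^\sigma(t,\cdot)\geq-\lambda(t)$ as distributions.
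\item[]$(\mathcal H^\nu)$ $\rho_0$ is a bounded probability density with finite first moment.
\end{itemize}
\end{assumption}

In this section $B:=\operatorname{diag}(\delta_1I_{d_1},\delta_2I_{d_2})$ and
\[
\D_{\delta_1,\delta_2}(\rho_0,\hat\rho_0):=\min_\pi\int\log\big(1+|B^{-1}(x-y)|\big)\,\pi(\d x,\d y),
\]
where $\pi$ runs over the couplings of $\rho_0$ and $\hat\rho_0$. The minimum is attained because the cost is continuous and nonnegative.

\begin{theorem}\label{thm-partial}
Let $(b,\sigma,\rho_0)$ and $(\hat b,\hat\sigma,\hat\rho_0)$ satisfy Assumption~\ref{assump1}.
\begin{itemize}
\item[(1)] \textbf{(Existence)} Equation \eqref{FPE} has a bounded weak solution.
\item[(2)] \textbf{(Stability)} Let $\delta_2\in(0,1)$ and $0<\delta_1\leq\delta_2^{1+1/s}$. Let $(X,W)$, $(\hat X,W)$ be solutions of the SDEs associated with bounded weak solutions $\rho,\hat\rho$, with $(X_0,\hat X_0)$ optimal for $\D_{\delta_1,\delta_2}$. Then, for all $R\in(0,\infty)$,
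\begin{align*}
&\sup_{t\leq T}\E\log\big(1+|B^{-1}(X_{t\wedge\tau_R}-\hat X_{t\wedge\tau_R})|\big)\\
&\qquad\lesssim\D_{\delta_1,\delta_2}(\rho_0,\hat\rho_0)+\frac1{\delta_1}\|b_1-\hat b_1\|_{L^1([0,T];L^p(B_R))}+\frac1{\delta_1}\|b_2-\hat b_2\|_1\\
&\qquad\quad+\frac1{\delta_1^2}\|\sigma-\hat\sigma\|^2_{L^2([0,T];L^{2r}(B_R))}+1 .
\end{align*}
The constant depends only on $d,p,r,T,R,\Lambda$, on $\|b_2\|_{L^1([0,T]\times\R^{d_2};W^{s,1})}$, and on the norms of $\nabla b_1$, $\nabla_{x_2}b_2$, $\nabla\sigma_1$, $\nabla\sigma_2$ that occur in Assumption~\ref{assump1}.
\end{itemize}
\end{theorem}

\begin{remark}
Uniqueness follows. For equal data take $X_0=\hat X_0$. Then $\E\log(1+|X_{t\wedge\tau_R}-\hat X_{t\wedge\tau_R}|/\delta_2)$ stays bounded as $\delta_2\to0$. Thus $X=\hat X$ up to each $\tau_R$, and $\rho=\hat\rho$.
\end{remark}

\subsection{Proof of Theorem \ref{thm-partial}}
Since $b_1\in L^1_tL^\infty_x$ and $b_2\in L^1(Q)$, part (1) is a special case of the following lemma. It needs neither the block structure nor a moment, and it is used again in Section~\ref{singular}. The a priori bound behind it is the usual one \cite{LBL08}.

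\begin{lemma}\label{existence}
Suppose that $\sigma\in L^2_tL^\infty_x$, $b\in L^1(Q)+L^1_tL^\infty_x$, $(\mathcal H^{b^\sigma})$ holds, and $\rho_0$ is a bounded probability density. Then \eqref{FPE} has a bounded weak solution.
\end{lemma}

\begin{proof}
\textbf{Step 1: Mass is conserved automatically.} Let $\rho\geq0$ belong to $L^\infty_t(L^1_x\cap L^\infty_x)$ and satisfy \eqref{weak}. The hypotheses on $b$ and $\sigma$ give $(|a|+|b|)\rho\in L^1(Q)$. Test with $\zeta(t)\chi(x/n)$, where $\zeta\in C_c^1([0,T))$ and $\chi\in C_c^\infty(\Rd)$ equals $1$ near $0$. As $n\to\infty$, the terms containing $a$ and $b$ vanish, leaving $\zeta(0)+\int_Q\zeta'\rho=0$. Hence $\int\rho(t,x)\,\d x=1$ for a.e.\ $t$, and $\rho$ is a bounded weak solution.

\textbf{Step 2: Approximation.} Extend $a,b,\lambda$ by zero for $t\notin[0,T]$, mollify them in $(t,x)$ at scale $\e$, and add $\e I$ to the mollified $a$. The resulting $a^\e,b^\e$ are bounded together with all their derivatives, converge to $a,b$ in $L^1_{\loc}$, and satisfy
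\[
c^\e:=-\div\Big(b^\e-\frac12\div a^\e\Big)\leq\lambda^\e(t),\qquad\int_0^T\lambda^\e\,\d t\leq\|\lambda\|_{L^1}.
\]
The corresponding FPE is the uniformly parabolic equation
\[
\partial_t\rho^\e=\frac12\tr(a^\e\nabla^2\rho^\e)+(\div a^\e-b^\e)\cdot\nabla\rho^\e+c^\e\rho^\e,\qquad\rho^\e(0,\cdot)=\phi_\e*\rho_0 .
\]
Such an equation has a fundamental solution with a Gaussian upper bound, and obeys the comparison principle among bounded functions \cite[Chapters~1 and~2]{Fri}. The first fact provides a bounded classical solution $\rho^\e\in L^\infty_tL^1_x$. Comparison with $0$ and with the supersolution $\|\rho_0\|_{L^\infty}\exp\int_0^t\lambda^\e$ gives
\[
0\leq\rho^\e\leq\|\rho_0\|_{L^\infty}\exp\|\lambda\|_{L^1}.
\]
By Step 1, applied to $a^\e,b^\e$, each $\rho^\e(t,\cdot)$ has mass $1$. Let $\rho$ be a weak-$*$ limit in $L^\infty(Q)$ along a sequence $\e\to0$. It is nonnegative and has mass at most $1$ for a.e.\ $t$. It satisfies \eqref{weak}, because the coefficients and initial data converge strongly in $L^1_{\loc}$. Step 1 now applies to $\rho$.
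\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-partial}(2)]
We use Lemma~\ref{ito}. Its first term is $\D_{\delta_1,\delta_2}(\rho_0,\hat\rho_0)$. By \eqref{occupation}, H\"older's inequality and $\delta_1<\delta_2$, its last term is bounded by the three differences of coefficients in the statement. It remains to show that $N_1(b_i)\lesssim\delta_i$ and $N_2(\sigma_i)\lesssim\delta_i$ for $i=1,2$. With $z:=B^{-1}(x-y)$ we have
\begin{equation}\label{geometry}
|x_1-y_1|\leq\delta_1|z|,\qquad|x-y|\leq\delta_2|z| .
\end{equation}

\textbf{Step 1: The Sobolev coefficients.} Apply Lemma~\ref{lusin} on $\R^{d_1}$ to $b_1,\sigma_1$ and on $\Rd$ to $\sigma_2$. By \eqref{geometry}, \eqref{occupation} and H\"older's inequality on $B_R$,
\[
N_1(b_1)\lesssim\delta_1\|\U b_1\|_{L^1(Q_R)}\lesssim\delta_1,\qquad
N_2(\sigma_i)\lesssim\delta_i\|\U\sigma_i\|_{L^2(Q_R)}\lesssim\delta_i .
\]

\textbf{Step 2: The component $b_2$.} Apply Lemma~\ref{lusin} in the variable $x_2$ alone, and put $h(t,x_1,\cdot):=\U[b_2(t,x_1,\cdot)]$. H\"older's inequality in $x_2$ gives
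\begin{equation}\label{h}
\int_0^T\!\!\int_{\R^{d_1}}\int_{|x_2|<R}h\,\d x_2\,\d x_1\,\d t\lesssim\|\nabla_{x_2}b_2\|_{L^1([0,T]\times\R^{d_1};L^p(\R^{d_2}))}\lesssim1 .
\end{equation}
Let $\phi_\ell*$ and $A_\ell$ act in the variable $x_1$ alone, and set $b_2^\ell:=\phi_\ell*b_2$. We use Lemma~\ref{one-scale} at the points $x_1,y_1$, with
\begin{align*}
f&=b_2(t,\cdot,x_2),& u&=|x_2-y_2|\,h(t,\cdot,x_2),\\
g&=b_2(t,\cdot,y_2),& v&=|x_2-y_2|\,h(t,\cdot,y_2).
\end{align*}
These $f,g$ are integrable when $(t,x)$ and $(t,y)$ avoid a fixed null subset of $Q$. In view of \eqref{geometry}, the lemma yields
\[
|b_2^\ell(t,x)-b_2^\ell(t,y)|\lesssim|z|\big(G(t,x)+G(t,y)\big),\qquad G:=\frac{\delta_1}{\ell}A_\ell|b_2|+\delta_2A_\ell h .
\]
By \eqref{h} and the $L^1$ bound for $A_\ell$, we have $\|G\|_{L^1(Q_R)}\lesssim\delta_1/\ell+\delta_2$. Since $\phi_\ell(\xi)\lesssim\ell^s|\xi|^{-d_1-s}$, the definition of the $W^{s,1}$ norm gives $\|b_2-b_2^\ell\|_1\lesssim\ell^s$. Therefore, by \eqref{occupation},
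\begin{equation}\label{b2}
N_1(b_2)\leq N_1(b_2-b_2^\ell)+N_1(b_2^\ell)\lesssim\|b_2-b_2^\ell\|_1+\frac{\delta_1}{\ell}+\delta_2\lesssim\ell^s+\frac{\delta_1}{\ell}+\delta_2 .
\end{equation}
For $\ell=\delta_2^{1/s}$, each of the last three terms is at most $\delta_2$.
\end{proof}

\begin{remark}
(i) The endpoint $\delta_2=\delta_1^{s/(s+1)}$ is the choice from which \cite{LM} derives its rates of convergence, so those rates are retained.

(ii) Fractional regularity enters only in the last inequality of \eqref{b2}. For any $b_2\in L^1(Q)$ there is $\ell\in(0,1)$ with $\|b_2-b_2^\ell\|_1\leq\delta_2$, and then every $\delta_1\leq\ell\delta_2$ is admissible. With this range of $\delta_1$, the theorem holds with no regularity of $b_2$ in $x_1$, as in the qualitative theory of \cite{LBL04}.
\end{remark}

\section{Drifts whose gradient is a singular integral}\label{singular}
\subsection{Main result}

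\begin{definition}[Singular kernel]\label{kernel}
A singular kernel is a tempered distribution $K$ on $\Rd$, given by a locally integrable function away from the origin, such that
\[
\widehat K\in L^\infty(\Rd),\qquad\sup_{y\neq0}\int_{|x|\geq2|y|}|K(x-y)-K(x)|\,\d x<\infty .
\]
For $w\in L^1(\Rd)$, the distribution $K*w$ is defined by $\langle K*w,\varphi\rangle:=\langle w,K(-\,\cdot)*\varphi\rangle$.
\end{definition}

The second requirement is H\"ormander's condition. Taking $\varphi=\theta(x-\cdot)$ in the definition shows that
\begin{equation}\label{assoc}
\theta*(K*w)=(K*\theta)*w,\qquad\theta\in C_c^\infty(\Rd).
\end{equation}

\begin{assumption}\label{assump2}
The coefficients satisfy the following conditions.
\begin{itemize}
\item[]$(\widetilde{\mathcal H}^{\nabla b})$ $\partial_jb_i=K_{ij}*w_i$ for $1\leq i,j\leq d$, with singular kernels $K_{ij}$ and $w_i\in L^1(Q)$.
\item[]$(\widetilde{\mathcal H}^{b})$ $b\in L^1(Q)+L^\infty(Q)$.
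\item[]$(\widetilde{\mathcal H}^{\sigma})$ $\sigma\in L^2_tL^\infty_x$ and $\nabla\sigma\in L^2_tL^{2r}_x$ for some $r>1$.
\end{itemize}
\end{assumption}

This is weaker than the assumption in \cite{LM} in two respects. There the singular kernels must be of fundamental type, which adds the pointwise bound $|K(x)|+|x||\nabla K(x)|\lesssim|x|^{-d}$. There also $b\in L^{p,\infty}(Q)$ for some $p>1$. This implies $(\widetilde{\mathcal H}^{b})$, because for $p<\infty$ the layer-cake formula gives $\int_{\{|b|>1\}}|b|\leq\frac p{p-1}\|b\|_{L^{p,\infty}}^p$.

Let $\D_\delta$ denote the optimal transport cost for $\log(1+|x-y|/\delta)$.

\begin{theorem}\label{thm-singular}
Let $(b,\sigma,\rho_0)$ and $(\hat b,\hat\sigma,\hat\rho_0)$ satisfy Assumption~\ref{assump2} and $(\mathcal H^\nu)$, and let $\rho,\hat\rho$ be corresponding bounded weak solutions. For each $\e>0$ there is $C_\e$ such that, for all $\delta>0$,
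\begin{align*}
\sup_{t\leq T}\D_\delta\big(\rho(t,\cdot),\hat\rho(t,\cdot)\big)
&\leq\D_\delta(\rho_0,\hat\rho_0)+\frac1\delta\int_Q|b-\hat b|\rho\,\d x\,\d t+\frac1{\delta^2}\int_Q|\sigma-\hat\sigma|^2\rho\,\d x\,\d t\\
&\quad+\e\log\Big(1+\frac1\delta\Big)+C_\e .
\end{align*}
\end{theorem}

\begin{remark}
In \cite{LM} the logarithmic term is written $\e[1+\log\frac1{\e\delta}]$. That bracket tends to $-\infty$ as $\delta\to\infty$ while the left side is nonnegative, so for large $\delta$ it has to be read as its positive part. Theorem~\ref{thm-singular} gives the estimate in that form: treating $\e\delta\leq e$ and $\e\delta>e$ separately, one finds
\[
\log\Big(1+\frac1\delta\Big)\leq\Big[1+\log\frac1{\e\delta}\Big]^++\log(e+\e).
\]
\end{remark}

\begin{corollary}\label{unique}
Under Assumption~\ref{assump2} and $(\mathcal H^\nu)$, equation \eqref{FPE} has at most one bounded weak solution.
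\end{corollary}

\subsection{Proof of Theorem \ref{thm-singular}}
The kernels enter only through the classical estimate on atoms \cite[Chapter~III]{Ste}, whose proof we include.

\begin{lemma}\label{atom}
If $K$ is a singular kernel and $\theta\in C_c^\infty(B_\ell)$ has integral zero, then $\|K*\theta\|_{L^1(\Rd)}\lesssim\ell^d\|\theta\|_{L^\infty}$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and Plancherel's theorem, the integral of $|K*\theta|$ over $B_{2\ell}$ is $\lesssim\ell^{d/2}\|\theta\|_{L^2}$. Off $B_{2\ell}$ we have $K*\theta(x)=\int(K(x-y)-K(x))\theta(y)\,\d y$, so H\"ormander's condition bounds the rest of the integral by $C\|\theta\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-singular}]
Take $X,\hat X$ as in Section~\ref{pre}, with $(X_0,\hat X_0)$ optimal for $\D_\delta$. Apply Lemma~\ref{ito} with $B=\delta I$ and $R=\infty$, exchanging the roles of the two equations. Its left side dominates $\sup_t\D_\delta(\rho(t,\cdot),\hat\rho(t,\cdot))$, and its first and last terms give the first line of the claimed bound. By Lemma~\ref{lusin}, H\"older's inequality, and the bound $\Lambda^{1/r}$ for the $L^{r/(r-1)}$ norms of the densities,
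\[
N_2(\hat\sigma/\delta)^2\lesssim\int_Q(\U\hat\sigma)^2(\rho+\hat\rho)\,\d x\,\d t\lesssim\|\nabla\hat\sigma\|^2_{L^2_tL^{2r}_x}\lesssim1 .
\]
It remains to estimate $N(\hat b)$, where
\[
N(f):=N_1(f/\delta)=\E\int_0^T\frac{|f(t,X_t)-f(t,\hat X_t)|}{\delta+|X_t-\hat X_t|}\,\d t .
\]
Below, $K_{ij}$ and $w$ are the kernels and the function belonging to $\hat b$.

\textbf{Step 1: One scale.} For every $\gamma\geq0$ one has $(1\wedge\gamma/\ell)/(\delta+\gamma)\leq1/(\delta+\ell)$. Hence Lemma~\ref{one-scale} with $g=f$ and $u=v=0$, followed by \eqref{occupation}, gives
\begin{equation}\label{single}
N(\phi_\ell*f)\lesssim\frac{\|f\|_1}{\delta+\ell},\qquad f\in L^1(Q).
\end{equation}

\textbf{Step 2: Integration over scales.} Set $g_\ell:=(\partial_\ell\phi_\ell)*\hat b$. Differentiating $\phi_\ell*\phi_\ell*\hat b$ in $\ell$, we obtain
\[
\phi_\kappa*\phi_\kappa*\hat b=\phi*\phi*\hat b-2\int_\kappa^1\phi_\ell*g_\ell\,\d\ell,\qquad0<\kappa<1 .
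\]
We have $N(\phi*\phi*\hat b)\lesssim1$: for the $L^1$ part of $\hat b$ this follows from \eqref{single}, and the bounded part becomes uniformly Lipschitz in $x$ after convolution. As $\kappa\to0$, the left side tends to $\hat b$ a.e.\ in $Q$. Fatou's lemma and \eqref{single} therefore give
\begin{equation}\label{scales}
N(\hat b)\lesssim1+\int_0^1\frac{\|g_\ell\|_1}{\delta+\ell}\,\d\ell .
\end{equation}

\textbf{Step 3: The size of $g_\ell$.} Put $\psi^j_\ell(x):=\ell^{-1}x_j\phi_\ell(x)$ for $1\leq j\leq d$. These functions have integral zero because $\phi$ is even, and $\partial_\ell\phi_\ell=-\sum_j\partial_j\psi_\ell^j$. By $(\widetilde{\mathcal H}^{\nabla b})$ and \eqref{assoc}, for any $\eta\in(0,1)$,
\begin{align*}
-(g_\ell)_i&=\sum_j(K_{ij}*\psi_\ell^j)*w_i\\
&=\sum_j(K_{ij}*\psi_\ell^j)*(w_i-\phi_\eta*w_i)+\sum_j\big(K_{ij}*(\psi_\ell^j*\phi_\eta)\big)*w_i .
\end{align*}
The function $\psi^j_\ell$ is supported in $B_\ell$ and bounded by $C\ell^{-d}$. For $\ell<1$, the function $\psi_\ell^j*\phi_\eta$ is supported in $B_2$, has integral zero, and satisfies
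\[
|\psi_\ell^j*\phi_\eta(x)|=\Big|\int\psi^j_\ell(y)\big(\phi_\eta(x-y)-\phi_\eta(x)\big)\,\d y\Big|\lesssim\ell\,\eta^{-d-1}.
\]
Lemma~\ref{atom} applies to both, and Young's inequality yields
\[
\|g_\ell\|_1\lesssim\|w-\phi_\eta*w\|_1+\ell\,\eta^{-d-1}\|w\|_1 .
\]
Inserting this into \eqref{scales}, we find
\[
N(\hat b)\lesssim\|w-\phi_\eta*w\|_1\log\Big(1+\frac1\delta\Big)+\eta^{-d-1}\|w\|_1+1 .
\]
Since $\phi_\eta*w\to w$ in $L^1(Q)$, we can choose $\eta$, independently of $\delta$, so that $2N(\hat b)\leq\e\log(1+1/\delta)+C_\e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
For equal data, the coupling $X_0=\hat X_0$ is optimal for every $\delta$. The proof above and Markov's inequality give, for $\gamma>0$,
\[
\mathbb P(|X_t-\hat X_t|>\gamma)\leq\frac{\e\log(1+1/\delta)+C_\e}{\log(1+\gamma/\delta)} .
\]
Letting $\delta\to0$ and then $\e\to0$ shows that $X_t=\hat X_t$ a.s.
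\end{proof}

\subsection{Application to well-posedness}
We finish with the well-posedness theorem of \cite{LM} for drifts of Biot--Savart type.

\begin{theorem}
For $1\leq i\leq d$, let $b_i=\Phi_i*w_i$, where $\Phi_i\in C^2(\Rd\setminus\{0\})$ is homogeneous of degree $1-d$ and $w_i\in L^\infty_tL^1_x$. If $(\widetilde{\mathcal H}^\sigma)$, $(\mathcal H^{b^\sigma})$ and $(\mathcal H^\nu)$ hold, then \eqref{FPE} has exactly one bounded weak solution.
\end{theorem}

\begin{proof}
Let $\chi\in C_c^\infty(\Rd)$ equal $1$ near $0$. By homogeneity, $\chi\Phi_i$ is integrable, while $(1-\chi)\Phi_i$ is bounded and has integrable second derivatives. In particular $b\in L^1(Q)+L^\infty(Q)$, and Lemma~\ref{existence} gives existence.

Let $K_{ij}$ be the distributional derivative $\partial_j\Phi_i$, so that $\partial_jb_i=K_{ij}*w_i$. Away from the origin $|\nabla K_{ij}(x)|\lesssim|x|^{-d-1}$, which implies H\"ormander's condition. The splitting of $\Phi_i$ above shows that $\widehat{K_{ij}}$ is continuous away from the origin. It is also homogeneous of degree $0$, and no nonzero distribution supported at the origin has that degree. Hence $\widehat{K_{ij}}\in L^\infty$. Thus Assumption~\ref{assump2} holds, and Corollary~\ref{unique} gives uniqueness.
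\end{proof}

\begin{thebibliography}{99}
\bibitem{Amb} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields, Invent. Math. 158 (2004), 227--260.

\bibitem{BJ} F. Ben Belgacem, P.-E. Jabin, Convergence of numerical approximations to non-linear continuity equations with rough force fields, arXiv:1611.10271.

\bibitem{BBC} A. Bohun, F. Bouchut, G. Crippa, Lagrangian flows for vector fields with anisotropic regularity, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1409--1429.

\bibitem{BC} F. Bouchut, G. Crippa, Lagrangian flows for vector fields with gradient given by a singular integral, J. Hyperbolic Differ. Equ. 10 (2013), 235--282.

\bibitem{CDL} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{CL} G. Crippa, S. Ligabue, A note on the Lagrangian flow associated to a partially regular vector field, arXiv:1907.13389.

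\bibitem{DF} G. De Philippis, L. Franchi, Osgood meets Ambrosio--DiPerna--Lions, arXiv:2607.28118.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{Fri} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{Haj} P. Haj{\l}asz, Sobolev spaces on an arbitrary metric space, Potential Anal. 5 (1996), 403--415.

\bibitem{HS} L. Huysmans, A. R. Said, A unified approach to mixing and regularity for passive scalar transport by Sobolev vector fields, arXiv:2402.11642.

\bibitem{IW} N. Ikeda, S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{Jab} P.-E. Jabin, Differential equations with singular fields, J. Math. Pures Appl. 94 (2010), 597--621.

\bibitem{LBL04} C. Le Bris, P.-L. Lions, Renormalized solutions of some transport equations with partially $W^{1,1}$ velocities and applications, Ann. Mat. Pura Appl. 183 (2004), 97--130.

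\bibitem{LBL08} C. Le Bris, P.-L. Lions, Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients, Comm. Partial Differential Equations 33 (2008), 1272--1317.

\bibitem{LL} H. Li, D. Luo, Quantitative stability estimates for Fokker--Planck equations, J. Math. Pures Appl. 122 (2019), 125--163.

\bibitem{LM} H. Li, L. Mu, Well-posedness and quantitative stability for degenerate Fokker--Planck equations with rough coefficients, arXiv:2611.01894.

\bibitem{Luo12} D. Luo, Generalized stochastic flow associated to the It\^o SDE with partially Sobolev coefficients and applications, arXiv:1203.4405.

\bibitem{Luo14} D. Luo, Uniqueness of degenerate Fokker--Planck equations with weakly differentiable drift whose gradient is given by a singular integral, Electron. Commun. Probab. 19 (2014), no. 43.

\bibitem{MS} D. Meyer, C. Seis, Propagation of regularity for transport equations. A Littlewood--Paley approach, arXiv:2203.10860.

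\bibitem{NSS} V. Navarro-Fern\'andez, A. Schlichting, C. Seis, Optimal stability estimates and a new uniqueness result for advection--diffusion equations, Pure Appl. Anal. 4 (2022), 571--596.

\bibitem{RZ} M. R\"ockner, X. Zhang, Weak uniqueness of Fokker--Planck equations with degenerate and bounded coefficients, C. R. Math. Acad. Sci. Paris 348 (2010), 435--438.

\bibitem{Seis} C. Seis, A quantitative theory for the continuity equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1837--1850.

\bibitem{Ste} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tre} D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, Electron. J. Probab. 21 (2016), no. 22.
\end{thebibliography}
\end{document}
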